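\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathfrak e}
\newcommand{\Lie}{\mathcal L}
\newenvironment{proof}{\noindent{\em Proof: }}{\hfill$\Box$\par}

\begin{document}
\title{{\bf A SHORT PROOF OF THE CORRESPONDENCE BETWEEN GENERALIZED LIE
BIALGEBRAS AND JACOBI STRUCTURES ON LIE GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iglesias and Marrero showed that a generalized Lie bialgebra integrates to a
Jacobi structure on the simply connected Lie group, and that every Jacobi
structure of the resulting type differentiates to a generalized Lie bialgebra.
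We prove both statements by one short argument. Its main point is that the
derivative of $[\Lambda,\Lambda]-2E\wedge\Lambda$ along a left invariant vector
field is, up to a nonvanishing factor, the square of the twisted differential
of the dual algebra. The tools are the Leibniz rule and the exactness of closed
1-forms on a simply connected manifold.
\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 17B62, 22E60, 53D17.

{\it Key words and phrases}: Jacobi structures, generalized Lie bialgebras,
Poisson Lie groups, 1-cocycles.
\end{quote}

\section{Introduction}

Following Lichnerowicz \cite{Li}, a 2-vector $\Lambda$ and a vector field $E$
on a manifold form a Jacobi structure when $[E,\Lambda]=0$ and
$[\Lambda,\Lambda]=2E\wedge\Lambda$. The case $E=0$ is Poisson geometry, where
Drinfeld's theorem \cite{D} identifies Lie bialgebras with connected simply
connected Poisson Lie groups (see also \cite{LW,V}).

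Iglesias and Marrero introduced generalized Lie bialgebras in \cite{IM1} and
extended Drinfeld's theorem to them in \cite[Theorems 3.10 and 3.12]{IM2}.
Their proof rests on a theory of twisted multiplicative $k$-vectors, which have
five equivalent descriptions. With it, they show that the 3-vector
$[\Lambda,\Lambda]-2E\wedge\Lambda$ is twisted multiplicative. They then
linearize this 3-vector at the identity and, passing through an auxiliary
bracket on $\g^*$, reduce the linearization to a cyclic sum which vanishes. The
converse has a separate proof, based on the Jacobi bracket of functions.

Two other routes appeared later. The correspondence is the case of a one-point
base in the theory of Jacobi groupoids \cite{IM3}. Fern\'andez-Melgarejo and
Sakatani \cite{FS} read off the 2-vector from the action of the group on a
Leibniz algebra of twice the dimension, and derive the Jacobi equations from
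component identities for this action.

Our purpose is to prove the two theorems of \cite{IM2}, in full generality,
without any of these constructions. Let $D$ be the twisted differential of
$\g^*$ and $\sigma$ the multiplicative function on the group. We describe
$\Lambda$ by the equation $\Lie_{\bar X}\Lambda=-e^{-\sigma}\overline{DX}$, and
we deduce by the Leibniz rule that
\[
\Lie_{\bar X}\big([\Lambda,\Lambda]-2E\wedge\Lambda\big)
=2e^{-2\sigma}\,\overline{D^2X}.
\]
So the quadratic Jacobi equation is just $D^2=0$. There is no need for
multiplicative 3-vectors, for their linearization, or for a computation with
cyclic sums. Since each step is an equivalence, the converse requires no
further argument.

The model for this formula is the identity
$\Lie_{\bar X}[\pi,\pi]=2\,\overline{d_*^2X}$ for a multiplicative 2-vector
$\pi$. Laurent-Gengoux, Sti\'enon and Xu use it to differentiate a Poisson Lie
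group \cite[Section 2.1]{LSX}, and the same point of view underlies
\cite{ILX}. Two preliminary steps are as in \cite{IM2}: the classical
integration of 1-cocycles, and the computation in part {\it i)} of Proposition
\ref{key}. Both are proved below. The left-hand side of the formula is also
considered in \cite{IM2}, but only to establish an invariance property. The
contribution here is its exact evaluation, which makes the rest of that
argument unnecessary.

Section 2 fixes the definitions and signs, and Section 3 contains the proof. We
do not revisit the Yang-Baxter construction or the compact classification of
\cite{IM2}.

{\bf Notation:} We keep most of the conventions of \cite{IM2}. The de Rham
differential is $\delta$ and the Lie derivative is $\Lie$. Contraction in the
first argument is $i(\alpha)$, so that
$i(\alpha)(X\wedge Y)=\alpha(X)Y-\alpha(Y)X$, and
$\#_\Lambda(\alpha)=i(\alpha)\Lambda$. The letter $G$ always denotes a
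connected Lie group, with identity $\e$ and Lie algebra $\g$. For
$s\in\wedge^k\g$, the left and right invariant $k$-vectors with value $s$ at
$\e$ are $\bar s$ and $\tilde s$. Thus
$[\bar X,\bar Y]=\overline{[X,Y]}$ and
$\Lie_{\bar X}\tilde s=\Lie_{\tilde X}\bar s=0$ for $X,Y\in\g$. For a
$k$-vector $P$ on $G$, we put $P_r(g)=(R_{g^{-1}})_*P(g)\in\wedge^k\g$.

\section{The Schouten-Nijenhuis bracket and generalized Lie bialgebras}

\subsection{The Schouten-Nijenhuis bracket}

We need three standard rules, with the signs of \cite{V}. Here $\Lambda$ is any
2-vector, $f$ a function, $V$ a vector field, $P$ a $p$-vector and $Q$ a
multivector.
\begin{itemize}
\item[(S1)] $[\Lambda,f]=\#_\Lambda(\delta f)$,
$\ [\Lambda,V]=[V,\Lambda]=\Lie_V\Lambda$, and
\[
[\Lambda,P\wedge Q]=[\Lambda,P]\wedge Q+(-1)^pP\wedge[\Lambda,Q].
\]
\item[(S2)] $\Lie_V[\Lambda,\Lambda]=2[\Lambda,\Lie_V\Lambda]$.
\item[(S3)] $[P,Q]$ vanishes at every common zero of $P$ and $Q$.
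\end{itemize}
Rule (S2) holds because the bracket is natural under diffeomorphisms and
symmetric on 2-vectors. Rule (S3) holds because, in coordinates, every term of
$[P,Q]$ contains an undifferentiated coefficient of $P$ or $Q$.

\subsection{Generalized Lie bialgebras}

Let $\g$ be a finite-dimensional real Lie algebra, let $X_0\in\g$, and let
$\phi_0\in\g^*$ be a 1-cocycle, that is, $\phi_0([\g,\g])=0$. For $X\in\g$ and
$s\in\wedge^2\g$, write
\[
[X,s]_{\phi_0}=ad_Xs-\phi_0(X)s.
\]
Take a skew-symmetric bilinear bracket $[\,,\,]^{\g^*}$ on $\g^*$, not yet
assumed to satisfy the Jacobi identity. Let $d_*$ be the derivation of degree 1
of $\wedge\g$ given by $(d_*X)(\alpha,\beta)=-[\alpha,\beta]^{\g^*}(X)$. As
usual, the Jacobi identity is equivalent to $d_*^2X=0$ for all $X\in\g$.

The {\em twisted differential}, written $d_{*X_0}$ in \cite{IM2}, is
\[
Ds=d_*s+X_0\wedge s,\qquad s\in\wedge\g .
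\]
Since $d_*$ is a derivation, for $X,Y\in\g$ we have
\begin{align}
DX\wedge Y-X\wedge DY&=D(X\wedge Y)+X_0\wedge X\wedge Y,\label{Dwedge}\\
D^2X&=d_*^2X+(d_*X_0)\wedge X.\label{Dsquare}
\end{align}

\begin{definition}{\rm\cite{IM1,IM2}}
The pair $((\g,\phi_0),(\g^*,X_0))$ is a generalized Lie bialgebra if the
following hold for all $X,Y\in\g$:
\begin{itemize}
\item[{\rm(G1)}] $D[X,Y]=[X,DY]_{\phi_0}-[Y,DX]_{\phi_0}$;
\item[{\rm(G2)}] $\phi_0(X_0)=0$ and $i(\phi_0)(d_*X)+[X_0,X]=0$;
\item[{\rm(G3)}] $d_*X_0=0$, that is, $X_0$ is a 1-cocycle of $\g^*$;
\item[{\rm(G4)}] $d_*^2X=0$, that is, $\g^*$ is a Lie algebra.
\end{itemize}
\end{definition}

\section{The correspondence on connected Lie groups}

\subsection{$\sigma$-multiplicative 2-vectors and their differential equation}

We begin with the classical integration of 1-cocycles.

\begin{lemma}\label{cocycle}
Let $\rho$ be a representation of $G$ on a finite-dimensional real vector space
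$W$, with derived action $X\cdot w$, and let $\epsilon:\g\to W$ be linear.
\begin{itemize}
\item[{\it i)}] A smooth map $c:G\to W$ satisfies
\begin{equation}\label{group}
c(hg)=c(h)+\rho(h)c(g)\quad(h,g\in G),\qquad(\delta c)(\e)=\epsilon
\end{equation}
if and only if
\begin{equation}\label{ode}
c(\e)=0,\qquad(\bar Xc)(g)=\rho(g)\epsilon(X)\quad(X\in\g,\ g\in G).
\end{equation}
\item[{\it ii)}] There is at most one such map. The condition
$\epsilon([X,Y])=X\cdot\epsilon(Y)-Y\cdot\epsilon(X)$, for all $X,Y\in\g$, is
necessary for its existence, and is sufficient if $G$ is simply connected.
\end{itemize}
\end{lemma}
\begin{proof}
{\it i)} Evaluating and differentiating (\ref{group}) at $g=\e$ gives
(\ref{ode}). Conversely, assume (\ref{ode}), so that
$(\delta c)(\e)=\epsilon$. As functions of $g$, both $c(hg)$ and
$c(h)+\rho(h)c(g)$ have derivative $\rho(hg)\epsilon(X)$ along $\bar X$. They
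agree at $\e$, and hence everywhere.

{\it ii)} Define a $W$-valued 1-form by $\omega(\bar X)(g)=\rho(g)\epsilon(X)$.
Then (\ref{ode}) says that $c$ is the primitive of $\omega$ which vanishes at
$\e$. Since
\[
(\delta\omega)(\bar X,\bar Y)(g)
=\rho(g)\big(X\cdot\epsilon(Y)-Y\cdot\epsilon(X)-\epsilon([X,Y])\big),
\]
the stated condition says that $\omega$ is closed.
\end{proof}

For the trivial representation on $\R$, the solutions of (\ref{group}) are the
{\em multiplicative functions}, that is, the Lie group homomorphisms
$\sigma:G\to\R$. For such a function, $\phi_0=(\delta\sigma)(\e)$ is a
1-cocycle, and differentiating $\sigma(hg)=\sigma(h)+\sigma(g)$ gives
\begin{equation}\label{sigma}
\bar X(\sigma)=\tilde X(\sigma)=\phi_0(X).
\end{equation}

A 2-vector $\Lambda$ is {\em $\sigma$-multiplicative} \cite{IM2} if
\[
\Lambda_r(hg)=\Lambda_r(h)+e^{-\sigma(h)}Ad_h\Lambda_r(g),
\]
and its {\em intrinsic derivative} at $\e$ is then
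$\delta_\e\Lambda=(\delta\Lambda_r)(\e)$. This is (\ref{group}) for the
representation $\rho=e^{-\sigma}Ad$ on $\wedge^2\g$, whose derived action is
$[X,s]_{\phi_0}$. For $\epsilon=-D$, the condition in Lemma \ref{cocycle}
{\it ii)} is exactly (G1).

Expanding a multivector $P$ in a right invariant frame shows that
$(\Lie_{\bar X}P)_r=\bar X(P_r)$. As $G$ is connected, it follows that
\begin{equation}\label{test}
P=0\quad\Longleftrightarrow\quad
P(\e)=0\ \mbox{ and }\ \Lie_{\bar X}P=0\ \mbox{ for all }X\in\g.
\end{equation}
Moreover, $(\bar s)_r(g)=Ad_gs$. So, by Lemma \ref{cocycle} {\it i)}, a
2-vector $\Lambda$ is $\sigma$-multiplicative with $\delta_\e\Lambda=-D$ if and
only if
\begin{equation}\label{main}
\Lambda(\e)=0,\qquad
\Lie_{\bar X}\Lambda=-e^{-\sigma}\,\overline{DX}\quad\mbox{for all }X\in\g.
\end{equation}

\subsection{The Jacobi equations and the axioms of a generalized Lie bialgebra}

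Each of the three remaining axioms corresponds to one equation on the group.

\begin{proposition}\label{key}
Let $\sigma$ be a multiplicative function on $G$ and
$\phi_0=(\delta\sigma)(\e)$. Let $D$ be defined by an arbitrary $X_0\in\g$ and
an arbitrary skew-symmetric bracket on $\g^*$. Suppose that $\Lambda$ satisfies
{\rm(\ref{main})}, and put $E=-\tilde X_0$ and
\[
A=\#_\Lambda(\delta\sigma)+E+e^{-\sigma}\bar X_0,\qquad
B=[E,\Lambda],\qquad
C=[\Lambda,\Lambda]-2E\wedge\Lambda .
\]
\begin{itemize}
\item[{\it i)}] $A=0$ if and only if {\rm(G2)} holds.
\item[{\it ii)}] If $A=0$, then $B=0$ if and only if {\rm(G3)} holds.
\item[{\it iii)}] If $A=0$ and $B=0$, then $C=0$ if and only if {\rm(G4)}
holds.
\end{itemize}
\end{proposition}
\begin{proof}
We apply (\ref{test}) to $A$, $B$ and $C$ in turn.

{\it i)} Clearly $A(\e)=0$. By (\ref{sigma}), $\delta\sigma$ is the left
invariant 1-form with value $\phi_0$ at $\e$, and
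$\Lie_{\bar X}\delta\sigma=0$. Hence
\begin{align*}
\Lie_{\bar X}A
&=-e^{-\sigma}\,\overline{i(\phi_0)(DX)+\phi_0(X)X_0-[X,X_0]}\\
&=-e^{-\sigma}\,\overline{i(\phi_0)(d_*X)+[X_0,X]+\phi_0(X_0)X}.
\end{align*}
This vanishes if (G2) holds. Conversely, suppose that it vanishes for all $X$.
Taking $X=X_0$ and applying $\phi_0$ gives $\phi_0(X_0)^2=0$, and (G2) follows.

{\it ii)} By {\it i)} and (\ref{sigma}), $E(\sigma)=-\phi_0(X_0)=0$. Since $E$
is right invariant,
\[
\Lie_{\bar X}B=\Lie_E\Lie_{\bar X}\Lambda
=-\Lie_E\big(e^{-\sigma}\,\overline{DX}\big)=0 .
\]
Both $E+\bar X_0$ and $\Lambda$ vanish at $\e$, so (S3) and (\ref{main}) give
\[
B(\e)=-[\bar X_0,\Lambda](\e)=DX_0=d_*X_0 .
\]

{\it iii)} By (S3), $C(\e)=0$. For $s\in\wedge^2\g$, rule (S1) gives
\[
[\Lambda,e^{-\sigma}]=e^{-\sigma}\big(E+e^{-\sigma}\bar X_0\big),\qquad
[\Lambda,\bar s]=-e^{-\sigma}\big(\overline{Ds}+\bar X_0\wedge\bar s\big).
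\]
The first equality is $A=0$. The second follows from (\ref{main}) and
(\ref{Dwedge}) when $s=X\wedge Y$, and in general by linearity. Now expand
$[\Lambda,e^{-\sigma}\bar s]
=[\Lambda,e^{-\sigma}]\wedge\bar s+e^{-\sigma}[\Lambda,\bar s]$.
The two terms containing $\bar X_0\wedge\bar s$ cancel, leaving
\begin{equation}\label{two}
[\Lambda,e^{-\sigma}\bar s]-E\wedge e^{-\sigma}\bar s
=-e^{-2\sigma}\,\overline{Ds}.
\end{equation}
Take $s=-DX$, so that $e^{-\sigma}\bar s=\Lie_{\bar X}\Lambda$. By (S2),
\[
\Lie_{\bar X}C
=2\big([\Lambda,\Lie_{\bar X}\Lambda]-E\wedge\Lie_{\bar X}\Lambda\big)
=2e^{-2\sigma}\,\overline{D^2X}.
\]
Finally, $D^2X=d_*^2X$ by {\it ii)} and (\ref{Dsquare}).
\end{proof}

\begin{remark}
{\rm
One formula accounts for the cancellation in {\it iii)}. For
$s\in\wedge^k\g$, put $\hat s=e^{(1-k)\sigma}\bar s$, and consider the equation
\[
-[\Lambda,\hat s]+(k-1)E\wedge\hat s=\widehat{Ds}.
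\]
For $k=0$ it is $A=0$, and for $k=1$ it is the differential equation in
(\ref{main}). The Leibniz rule carries these two cases to $k=2$, which is
(\ref{two}).
}
\end{remark}

The integration theorem follows at once.

\begin{theorem}[{\cite[Theorem 3.10]{IM2}}]\label{up}
Suppose that $G$ is connected and simply connected and that
$((\g,\phi_0),(\g^*,X_0))$ is a generalized Lie bialgebra. Then exactly one
multiplicative function $\sigma$ on $G$ satisfies $(\delta\sigma)(\e)=\phi_0$,
and exactly one $\sigma$-multiplicative 2-vector $\Lambda$ satisfies
$\delta_\e\Lambda=-D$. They are related by
\begin{equation}\label{compat}
\#_\Lambda(\delta\sigma)=\tilde X_0-e^{-\sigma}\bar X_0,
\end{equation}
and $\Lambda$ and $E=-\tilde X_0$ form a Jacobi structure on $G$.
\end{theorem}
\begin{proof}
Lemma \ref{cocycle} gives a unique $\sigma$, because $\phi_0$ is a 1-cocycle,
and then a unique $\Lambda$, because of (G1). This $\Lambda$ satisfies
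(\ref{main}). By Proposition \ref{key}, the axioms (G2), (G3) and (G4) give
successively $A=0$, $B=0$ and $C=0$. These are (\ref{compat}) and the two
equations of a Jacobi structure.
\end{proof}

Reading the same equivalences in the other direction, we obtain the converse.
Here $G$ need not be simply connected.

\begin{theorem}[{\cite[Theorem 3.12]{IM2}}]\label{down}
On a connected Lie group $G$, consider a multiplicative function $\sigma$ and a
Jacobi structure $(\Lambda,E)$. Assume that $\Lambda$ is
$\sigma$-multiplicative, that $E=-\tilde X_0$ for some $X_0\in\g$, and that
{\rm(\ref{compat})} holds. Put $\phi_0=(\delta\sigma)(\e)$ and, for
$\alpha,\beta\in\g^*$ and $X\in\g$,
\begin{equation}\label{bracket}
[\alpha,\beta]^{\g^*}(X)=\big((\delta_\e\Lambda)(X)\big)(\alpha,\beta)
+\alpha(X_0)\beta(X)-\beta(X_0)\alpha(X).
\end{equation}
Then $[\,,\,]^{\g^*}$ is a Lie bracket, and $((\g,\phi_0),(\g^*,X_0))$ is a
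generalized Lie bialgebra.
\end{theorem}
\begin{proof}
Formula (\ref{bracket}) defines a skew-symmetric bracket, and it says precisely
that $\delta_\e\Lambda=-D$. By Lemma \ref{cocycle}, $\phi_0$ is a 1-cocycle, and
(G1) and (\ref{main}) hold. By hypothesis, $A$, $B$ and $C$ vanish, so
Proposition \ref{key} gives (G2), (G3) and (G4).
\end{proof}

\begin{remark}
{\rm
If $G$ is simply connected, the constructions in Theorems \ref{up} and
\ref{down} are mutually inverse, since both are determined by the relations
$(\delta\sigma)(\e)=\phi_0$, $E=-\tilde X_0$ and $\delta_\e\Lambda=-D$. The
case $\phi_0=0$, $X_0=0$ is Drinfeld's theorem, which was not used in the
proof.
}
\end{remark}

\end{document}
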